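\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pha}{\varphi}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\Span}{{\rm Span}}
\newcommand{\rk}{{\rm rk}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of Nesterenko's linear independence criterion for vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Fischler has extended Nesterenko's linear independence criterion to integer linear forms on $\R^p$ which are small at $k$ points, with pairwise distinct rates of decay. In this paper we give a short proof of his theorem in its most general form, with oscillations, divisors of the coefficients and unequal growth rates. The original proof evaluates $k$ of the linear forms at a lattice point and estimates the inverse of a $k\times k$ matrix. We show that a single form suffices: it can be chosen so that one term dominates all the others, and it then yields an integer strictly between $0$ and $1$.
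\end{abstract}

\section{Introduction}

Nesterenko's criterion \cite{Nesterenko} is best known for its role in the study of the Riemann zeta function at odd integers. Two decades after Ap\'ery's proof \cite{Apery} that $\zeta(3)$ is irrational, Rivoal \cite{Rivoal} and Ball-Rivoal \cite{BR} used it to show that, for odd $a\to\infty$,
$$\dim_\Q \Span_\Q (1,\zeta(3),\zeta(5),\ldots,\zeta(a)) \geq \frac{1+o(1)}{1+\log 2}\,\log a .$$
Fischler \cite{SFdistrib} later found $\lfloor \frac{1-\eps}{1+\log 2}\log a\rfloor$ linearly independent values in this list whose arguments are more than $a^\eps$ apart. His construction produces linear forms which are small at several points at once, and he established the following criterion \cite[Theorem 2]{SFvectors} to exploit them. Here $\R^p$ carries its usual Euclidean structure, and a subspace is \emph{defined over $\Q$} if it is spanned by vectors of $\Q^p$.

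\begin{Th}[Fischler] \label{thintro}
Let $e_1,\ldots,e_k\in\R^p$ with $1\leq k<p$, and put $E=\Span_\R(e_1,\ldots,e_k)$. Consider pairwise distinct positive numbers $\tau_1,\ldots,\tau_k$, positive integers $Q_1<Q_2<\ldots$ with $Q_{n+1}=Q_n^{1+o(1)}$, and linear forms $L_n$ on $\R^p$ whose coefficients are integers of absolute value at most $Q_n^{1+o(1)}$. Suppose that
$$|L_n(e_j)|=Q_n^{-\tau_j+o(1)} \qquad (1\leq j\leq k)$$
as $n\to\infty$. Then:
\begin{enumerate}
\item[$(i)$] Every subspace defined over $\Q$ and containing $E$ has dimension at least $k+\tau_1+\ldots+\tau_k$.
\item[$(ii)$] We have $\dim E=k$ and $E\cap\Q^p=\{0\}$.
\item[$(iii)$] For every $\eps>0$ and every large enough $Q$, no non-zero point of $\Z^p$ has the form $\lam_1e_1+\ldots+\lam_ke_k+u$ with $|\lam_j|\leq Q^{\tau_j-\eps}$ for all $j$, $u\in E^\perp$ and $\norm{u}\leq Q^{-1-\eps}$.
\end{enumerate}
\end{Th}

The difficulty lies in $(iii)$, since $(ii)$ is elementary and $(i)$ then follows from Minkowski's theorem. For $k=1$, which is Nesterenko's case, several simple proofs are available: see Fischler-Zudilin \cite{SFZu}, Fischler-Rivoal \cite{FRexp} and German-Moshchevitin \cite{GM}.

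For general $k$, the only proof we know of is the original one \cite[\S\S 3.5--3.6]{SFvectors}. It selects $k$ forms by iterating a map on the indices, and bounds the inverse of the matrix of their values at $e_1,\ldots,e_k$ through estimates on its determinant and cofactors. It then attaches a minimal index to a lattice point, shows that this index tends to infinity uniformly in the point, and contradicts its minimality. Dauguet \cite{Dauguet} has a more direct argument when $k=p-1$ and $\norm{L_n}=Q_n^{1+o(1)}$, but it relies on the same matrix lemma.

\bigskip

The purpose of this paper is to show that none of these steps is needed. The matrix serves to rule out cancellation between the terms $\lam_jL_m(e_j)$, and cancellation can simply be avoided. Indeed, if $|\lam_j|$ is about $Q^{a_j}$ and $Q_m$ is about $Q^t$, the $j$-th term has size about $Q^{a_j-\tau_jt}$. These exponents are affine functions of $t$ with distinct slopes, so that one term dominates for all but finitely many $t$. The intermediate value theorem provides such a $t$ at which the largest exponent lies in $(-\eps,0)$. The contribution of $u$ is then negligible, and the value of $L_m$ at our point is a non-zero integer of absolute value less than~$1$.

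\bigskip

Trapping the value of a single form between $0$ and $1$ is the classical method for $k=1$; it is isolated in \cite{GM} as the ``empty cylinder lemma''. That one term of a sum dominates outside finitely many critical exponents is the familiar principle behind Newton polygons. Our contribution is to combine the two, after passing to the limit in the exponents of the $\lam_j$. The way divisors are handled comes from \cite{SFZu} and \cite{SFvectors}. The easy steps (\S\S \ref{subsecrank}, \ref{subsecii} and \ref{subseci}) follow \cite{SFvectors}; we prove them in full, so that Minkowski's convex body theorem is the only result we quote.

\bigskip

The text is organized as follows. The general criterion is stated in \S \ref{secstatement} and proved in \S \ref{secproof}, the new argument being in \S \ref{subseciii}. In \S \ref{secrelated} we obtain Dauguet's criterion in the same way.

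\section{Statement of the criterion} \label{secstatement}

We shall prove the main result of \cite{SFvectors} (Theorem 3 there) in the following form, whose assumptions are slightly weaker than the original ones.

\begin{Th} \label{thgal}
Let $e_1,\ldots,e_k\in\R^p$ with $1\leq k<p$, put $E=\Span_\R(e_1,\ldots,e_k)$, and fix a basis $(v_1,\ldots,v_p)$ of $\R^p$. Consider pairwise distinct positive numbers $\tau_1,\ldots,\tau_k$, real numbers $\sigma_1\geq\ldots\geq\sigma_p>0$, and real numbers $\om_j,\pha_j$ $(1\leq j\leq k)$ such that some integer $n_0$ satisfies $\cos(n_0\om_j+\pha_j)\neq0$ for all $j$.

Let $Q_1<Q_2<\ldots$ be positive integers with $Q_{n+1}=Q_n^{1+o(1)}$. For real $Q\geq Q_1$, write $\Psi(Q)=\max\{n : Q_n\leq Q\}$.

Suppose that the linear forms $L_n=\ell_{1,n}X_1+\ldots+\ell_{p,n}X_p$ have integer coefficients and satisfy, as $n\to\infty$,
\begin{align}
|L_n(e_j)| &= Q_n^{-\tau_j+o(1)}\,|\cos(n\om_j+\pha_j)+o(1)| && (1\leq j\leq k), \label{eqe}\\
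|L_n(v_i)| &\leq Q_n^{\sigma_i+o(1)} && (1\leq i\leq p). \label{eqv}
\end{align}
Suppose also that each $\ell_{i,n}$ is a multiple of a positive integer $\delta_{i,n}$, where:
\begin{itemize}
\item[$(a)$] $\delta_{i,n}$ divides $\delta_{i+1,n}$ for $1\leq i<p$ and $n\geq1$;
\item[$(b)$] $\delta_{p,n}/\delta_{i,n}$ divides $\delta_{p,n+1}/\delta_{i,n+1}$ for $1\leq i<p$ and $n\geq1$;
\item[$(c)$] $\delta_{i,n}=Q_n^{d_i+o(1)}$ for $1\leq i\leq p$, with $0\leq d_1\leq\ldots\leq d_p\leq\sigma_p$.
\end{itemize}
Then:
\begin{enumerate}
\item[$(i)$] The dimension $s$ of any subspace $F\supset E$ defined over $\Q$ satisfies
\begin{equation} \label{eqdim}
s\geq k+1 \quad\mbox{and}\quad \sigma_1+\ldots+\sigma_{s-k}\geq\tau_1+\ldots+\tau_k+d_1+\ldots+d_s.
\end{equation}
These inequalities hold in particular for $s=\rk_\Q(C_1,\ldots,C_p)$, where $C_1,\ldots,C_p\in\R^k$ are the columns of the matrix with rows $e_1,\ldots,e_k$.
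\item[$(ii)$] We have $\dim E=k$ and $E\cap\Q^p=\{0\}$.
\item[$(iii)$] For every $\eps>0$ and every large enough $Q$, the origin is the only point common to the lattice
$$\Lambda(Q)=\{(x_1,\ldots,x_p)\in\Q^p : \delta_{i,\Psi(Q)}\,x_i\in\Z \mbox{ for all } i\}$$
and the set $\calC(\eps,Q)$ of all vectors $\sum_{j=1}^k\lam_je_j+\sum_{i=1}^p\mu_iv_i$ with real coefficients such that $\sum_{i=1}^p\mu_iv_i\in E^\perp$ and
\begin{equation} \label{eqbox}
|\lam_j|\leq Q^{\tau_j-\eps} \quad (1\leq j\leq k), \qquad |\mu_i|\leq Q^{-\sigma_i-\eps} \quad (1\leq i\leq p).
\end{equation}
\end{enumerate}
\end{Th}

Theorem \ref{thintro} follows by taking the canonical basis for $(v_1,\ldots,v_p)$, with $\sigma_i=\delta_{i,n}=1$ and $d_i=\om_j=\pha_j=0$.

\bigskip

The conclusions are those of \cite[Theorem 3]{SFvectors}, where more is assumed on three points. First, $Q_{n+1}=Q_n^{1+O(1/n)}$ is required there unless all $\om_j$ vanish. Second, $(b)$ is imposed on all quotients $\delta_{j,n}/\delta_{i,n}$ with $0\leq i<j\leq p$, where $\delta_{0,n}=1$. Third, infinitely many integers $n_0$ are required; this last difference is only apparent, as the proof of Lemma \ref{lemosc} shows.

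\section{Proof of the criterion} \label{secproof}

Throughout this section we keep the notation and assumptions of Theorem \ref{thgal}.

\subsection{Rank and rational subspaces} \label{subsecrank}

The assertion on the rank in $(i)$ is reduced to the one on subspaces by the following fact from linear algebra.

\begin{Lemma} \label{lemrank}
Some subspace $F\supset E$, defined over $\Q$, has dimension $\rk_\Q(C_1,\ldots,C_p)$.
\end{Lemma}

\begin{proof}
A rational form $r_1X_1+\ldots+r_pX_p$ vanishes on $E$ exactly when $r_1C_1+\ldots+r_pC_p=0$. Such forms therefore make up a $\Q$-vector space of dimension $p-\rk_\Q(C_1,\ldots,C_p)$. Take for $F$ the set of their common zeros in $\R^p$.
\end{proof}

\subsection{Removing the oscillations} \label{subsecosc}

The next lemma provides, at every scale $T$, a form for which the cosines in Eq.~\eqref{eqe} play no role. If all $\om_j$ vanish, one may just take $m(T)=\Psi(T)$.

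\begin{Lemma} \label{lemosc}
To every large real $T$ one can attach an index $m(T)$ so that, as $T\to\infty$,
$$Q_{m(T)}=T^{1+o(1)} \quad\mbox{and}\quad |L_{m(T)}(e_j)|=T^{-\tau_j+o(1)} \quad (1\leq j\leq k).$$
\end{Lemma}

\begin{proof}
Put $c=\frac12\min_j|\cos(n_0\om_j+\pha_j)|>0$ and $\om=(\om_1,\ldots,\om_k)$. Partition $(\R/2\pi\Z)^k$ into finitely many boxes with sides at most $c$. For each box containing a point $r\om$ with $r\in\Z$, fix one such $r$. Given $T$, let $h=\Psi(T)$, let $r$ be the integer fixed for the box containing $h\om$, and set $m=m(T)=n_0+h-r$.

Since $m-h$ is bounded and $Q_h\leq T<Q_{h+1}$, we have $m\to\infty$ and $Q_m=T^{1+o(1)}$. Modulo $2\pi$, each $m\om_j$ is within $c$ of $n_0\om_j$. Hence $|\cos(m\om_j+\pha_j)|\geq c$, and Eq.~\eqref{eqe} gives the second estimate.
\end{proof}

This is the classical pigeonhole proof that almost periods, in Bohr's sense, have bounded gaps. It replaces the Kronecker-Weyl theorem, which enters \cite{SFvectors} through \cite{SFoscillate}. For $k=1$, bounded shifts of the index were already used for this purpose by Fischler-Rivoal \cite[\S 3]{FRG}, who obtain them from a Vandermonde determinant.

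\subsection{Proof of $(ii)$} \label{subsecii}

If $(ii)$ fails, there are real numbers $\lam_j$, not all zero, such that $P=\sum_j\lam_je_j$ lies in $\Z^p$ (possibly $P=0$). Let $\tau$ be the least $\tau_j$ with $\lam_j\neq0$. As the $\tau_j$ are distinct, Lemma~\ref{lemosc} gives $|L_{m(T)}(P)|=T^{-\tau+o(1)}$. For large $T$ this is an integer strictly between $0$ and $1$, a contradiction.

\subsection{Deduction of $(i)$ from $(ii)$ and $(iii)$} \label{subseci}

We use Minkowski's theorem \cite[Chapter III]{Cassels}: in a Euclidean space of dimension $s$, a convex body which is symmetric about $0$ and contains no non-zero point of a lattice has volume at most $2^s$ times the determinant of that lattice.

Let $F\supset E$ be defined over $\Q$, of dimension $s$. By $(ii)$ we have $\dim E=k$ and $F\neq E$, so that $s\geq k+1$. Gaussian elimination and rescaling provide:
\begin{itemize}
\item a basis $(z_1,\ldots,z_s)$ of $F$, with $z_i\in\Z^p$, such that the first $i-1$ coordinates of $z_i$ vanish;
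\item a basis $(w_1,\ldots,w_{s-k})$ of $F\cap E^\perp$ such that $w_i$ is a linear combination of $v_i,\ldots,v_p$ with coefficients in $[-\frac1p,\frac1p]$.
\end{itemize}
Let $\eps>0$ and $n=\Psi(Q)$ with $Q\to\infty$, so that $Q_n=Q^{1+o(1)}$. The vectors $z_i/\delta_{i,n}$ belong to $\Lambda(Q)$ by $(a)$. By $(c)$, they generate a lattice in $F$ with determinant $Q^{-d_1-\ldots-d_s+o(1)}$. Now consider the parallelepiped in $F$ made of the vectors
$$\sum_{j=1}^k\lam_je_j+\sum_{i=1}^{s-k}\nu_iw_i \quad\mbox{with}\quad |\lam_j|\leq Q^{\tau_j-\eps},\quad |\nu_i|\leq Q^{-\sigma_i-\eps}.$$
It lies in $\calC(\eps,Q)$, because the coefficient of $v_h$ in $\sum_i\nu_iw_i$ has absolute value at most $\frac1p\sum_{i\leq h}Q^{-\sigma_i-\eps}\leq Q^{-\sigma_h-\eps}$. Its volume is a positive constant times $Q^{\alpha-s\eps}$, where
$$\alpha=\tau_1+\ldots+\tau_k-\sigma_1-\ldots-\sigma_{s-k}.$$
So $(iii)$ and Minkowski's theorem give $\alpha-s\eps\leq-d_1-\ldots-d_s$. Letting $\eps\to0$ we obtain Eq.~\eqref{eqdim}.

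\subsection{Proof of $(iii)$} \label{subseciii}

Assume that $(iii)$ fails for some $\eps>0$. Then along some sequence of real numbers $Q\to\infty$ there are non-zero points
$$P=(x_1,\ldots,x_p)=\sum_{j=1}^k\lam_je_j+\sum_{i=1}^p\mu_iv_i\in\Lambda(Q)$$
satisfying Eq.~\eqref{eqbox}. All limits below are taken along this sequence. Put $n=\Psi(Q)$, so that $Q_n=Q^{1+o(1)}$. Passing to a subsequence, we may assume that each $\log|\lam_j|/\log Q$ has a limit $a_j\in[-\infty,\tau_j-\eps]$, where $\log0=-\infty$. Thus $|\lam_j|=Q^{a_j+o(1)}$; when the exponent is $-\infty$, this notation means $O(Q^{-A})$ for every $A$. For $0\leq t\leq 1$ let
$$f_j(t)=a_j-\tau_jt+d_p(1-t) \quad\mbox{and}\quad f(t)=\max_{1\leq j\leq k}f_j(t).$$

We have $f(0)\geq0$. Otherwise every $\delta_{p,n}\lam_j$ would tend to $0$. Every $\delta_{p,n}\mu_i$ does so, because $d_p\leq\sigma_i$, and therefore the non-zero integer vector $\delta_{p,n}P$ would tend to $0$.

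In particular some $a_j$ is finite, so $f$ is real-valued and continuous. Since $f(1)\leq-\eps$, we have $-\eps<f<0$ on a non-empty open subinterval of $(0,1)$. The finite $f_j$ have distinct slopes, so any two of them agree at one point at most. Hence we can fix $t\in(0,1)$, independent of $Q$, such that
\begin{equation} \label{eqt}
-\eps<f(t)<0, \quad\mbox{and}\quad f_j(t)=f(t) \mbox{ for exactly one } j.
\end{equation}

Let $m=m(Q^t)$ be given by Lemma \ref{lemosc}. Then $Q_m=Q^{t+o(1)}$, so that $m<n$ for large $Q$ and $D=\delta_{p,n}/\delta_{p,m}$ satisfies $D=Q^{d_p(1-t)+o(1)}$. By $(b)$, the number
$$D\,L_m(P)=\sum_{i=1}^p\frac{\delta_{p,n}/\delta_{i,n}}{\delta_{p,m}/\delta_{i,m}}\cdot\frac{\ell_{i,m}}{\delta_{i,m}}\cdot(\delta_{i,n}x_i)$$
is an integer. It is also the sum of the terms $D\lam_jL_m(e_j)$ and $D\mu_iL_m(v_i)$. By Lemma \ref{lemosc} and Eqns.~\eqref{eqv} and \eqref{eqbox}, these satisfy
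$$|D\lam_jL_m(e_j)|=Q^{f_j(t)+o(1)}, \qquad |D\mu_iL_m(v_i)|\leq Q^{-\eps-(\sigma_i-d_p)(1-t)+o(1)}\leq Q^{-\eps+o(1)}.$$
According to Eq.~\eqref{eqt}, one term has exponent $f(t)$ and all the others have smaller exponents. Therefore $|D\,L_m(P)|=Q^{f(t)+o(1)}$, which lies strictly between $0$ and $1$ for large~$Q$. This contradiction proves $(iii)$, and with it Theorem \ref{thgal}. \qed

\section{A related result} \label{secrelated}

When the exact size of $L_n$ is known on a whole basis of $\R^p$, Dauguet \cite{Dauguet} has shown that much less is needed on the divisors. His criterion can also be proved without the matrix lemma, by taking $t$ slightly larger than $1$.

\begin{Prop} \label{propdauguet}
Let $(e_1,\ldots,e_p)$ be a basis of $\R^p$, let $\tau_1,\ldots,\tau_p$ be pairwise distinct real numbers of any sign, and let $(Q_n)$ and $\Psi$ be as in Theorem \ref{thgal}. Consider lattices $\Gamma_1\subset\Gamma_2\subset\ldots$ in $\R^p$ and linear forms $L_n$ such that $L_n(\Gamma_n)\subset\Z$ and $|L_n(e_j)|=Q_n^{-\tau_j+o(1)}$ for $1\leq j\leq p$.

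Then for every $\eps>0$ and every large enough $Q$, no non-zero point $P=\sum_j\lam_je_j$ of $\Gamma_{\Psi(Q)}$ satisfies $|\lam_j|\leq Q^{\tau_j-\eps}$ for all $j$.
\end{Prop}

Th\'eor\`eme 2.1 of \cite{Dauguet} is the case where $\tau_p=-1$ and $\tau_j>-1$ for $j<p$, the $\Gamma_n$ being dual to the lattices used there. In this case our assumption on $L_n(e_p)$ amounts to $\norm{L_n}=Q_n^{1+o(1)}$.

\begin{proof}
Suppose that such points exist along a sequence $Q\to\infty$, and put $M=\max_j|\lam_j|>0$. Passing to a subsequence, we have $|\lam_j|=MQ^{a_j+o(1)}$ with $a_j\in[-\infty,0]$ and $\max_ja_j=0$. Fix $t>1$ such that $(t-1)\max_j|\tau_j|<\eps$ and $\max_j(a_j-\tau_jt)$ is attained only once; the second condition excludes finitely many values.

Let $m=\Psi(Q^t)$. Since $m\geq\Psi(Q)$, the number $L_m(P)=\sum_j\lam_jL_m(e_j)$ is an integer. Its terms have absolute values $MQ^{a_j-\tau_jt+o(1)}$, so one of them dominates and $L_m(P)\neq0$ for large $Q$. But the $j$-th term is also at most $Q^{\tau_j(1-t)-\eps+o(1)}$ in absolute value, so $L_m(P)$ tends to~$0$. This is a contradiction.
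\end{proof}

\end{document}
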